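\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\pair}[1]{\langle#1\rangle}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Symmetry of $b$-functions by the Leibniz rule]
{The symmetry of $b$-functions of prehomogeneous determinants by the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


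\begin{abstract}
Granger and Schulze proved that the $b$-function of a reductive prehomogeneous determinant, or of a regular special linear free divisor, is preserved up to sign by $s\mapsto-s-2$.
We derive this symmetry from the Leibniz rule, applied to vector fields whose divergence vanishes by invariance.
No annihilator ideal, Fourier transform, or duality of $D$-modules is involved.

A short commutator argument identifies Sato's $b$-function with the Bernstein--Sato polynomial.
Beyond textbook facts, the proof of the full theorem then quotes only Kashiwara's theorem, which provides the negativity and rationality of the roots as it does in the original.
\end{abstract}

\maketitle
\tableofcontents

\section{Prehomogeneous determinants and invariant vector fields}

Prehomogeneous determinants were defined by Granger and Schulze \cite{GS10} in order to extend the linear free divisors of \cite{BM06} to a nonreduced setting.
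Their main result is the symmetry of the $b$-function in the reductive and in the regular special case \cite[Thms.~2.5 and 4.5]{GS10}.
(We use the numbering of the 2008 preprint.)
It is reproved below as Theorems~\ref{reductive} and \ref{regular}.

Let $V=\CC^n$, $n\ge1$, with standard basis $e_1,\dots,e_n$ and partial derivatives $\p=(\p_1,\dots,\p_n)$.
We identify $V^*$ with $\CC^n$ through $\pair{y,x}=y^tx$, so that $g\in\GL_V$ acts on $V^*$ by $g^{-t}=(g^{-1})^t$.

\begin{dfn}
Let $G\subseteq\GL_V$ be a connected algebraic group of dimension $n$, pick a basis $A_1,\dots,A_n$ of its Lie algebra $\gg$, and set
\begin{equation}\label{f}
f(x)=\det(A_1x,\dots,A_nx),\quad f^*(y)=\det(A_1^ty,\dots,A_n^ty).
\end{equation}
If $f\ne0$, the divisor $D$ of $f$, together with $G$, is a \emph{prehomogeneous determinant}.
It is a \emph{linear free divisor} if $f$ is reduced, and it is \emph{reductive} if $G$ is.
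\end{dfn}

Other bases of $V$ and $\gg$ change $f$ and $f^*$ only by nonzero constant factors.
The orbit of $x\in V$ is dense exactly when $f(x)\ne0$, and that of $y\in V^*$ exactly when $f^*(y)\ne0$.
In particular, $U=V\setminus D$ is a single orbit.

Inserting $A_igx=g(g^{-1}A_ig)x$ and $A_i^tg^{-t}y=g^{-t}(g^{-1}A_ig)^ty$ into \eqref{f} gives the well-known character formulas
\[
f(gx)=\frac{\det g}{\det\Ad g}\cdot f(x),\quad
f^*(g^{-t}y)=\frac{1}{\det g\cdot\det\Ad g}\cdot f^*(y),\quad g\in G.
\]
Following \cite[Def.~2.1]{GMS09}, but without asking $f$ to be reduced, we call $D$ \emph{special} if the character of $f$ is $\det$.
This means that $\det\Ad=1$, and then
\begin{equation}\label{special}
f(gx)=\det g\cdot f(x),\quad f^*(g^ty)=\det g\cdot f^*(y),\quad g\in G.
\end{equation}
A connected reductive group is generated by its center and its commutator subgroup, and $\det\Ad$ is trivial on both.
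So every reductive $D$ is special.

The symmetry will come from the next lemma.
It says that invariant vector fields preserve the volume form $dx/f$, which is a version of the invariance of Haar measure.
We view a vector field on $U$ as a regular map $U\to V$; its divergence is the trace of its Jacobian matrix.

\begin{lem}\label{divergence}
Let $D$ be a prehomogeneous determinant and $Y$ a vector field on $U$ with $Y(gx)=gY(x)$ for all $g\in G$.
Then $\dv(Y/f)=0$.
\end{lem}

\begin{proof}
Let $J$ be the Jacobian matrix of $Y$ at $x$.
Differentiating the hypothesis at $g=1$ gives $A_iY(x)=JA_ix$.
By \eqref{f}, the derivative of $f$ along $Y$ is therefore
\[
\pair{\grad f,Y}=\sum_{i=1}^n\det(A_1x,\dots,JA_ix,\dots,A_nx)=\tr J\cdot f.
\]
Hence $\dv(Y/f)=\tr J/f-\pair{\grad f,Y}/f^2=0$.
\end{proof}

\section{$b$-functions of special and of reductive determinants}

Let $D_V=\CC[x]\langle\p\rangle$ be the Weyl algebra.
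The \emph{Bernstein--Sato polynomial} $B_f(s)$ of a nonconstant polynomial $f$ is the monic generator of the ideal of all $B(s)\in\CC[s]$ with $B(s)f^s\in D_V[s]f^{s+1}$.
Kashiwara's theorem \cite{Kas76} states that all roots of $B_f(s)$ are negative rational numbers.
(It is formulated for analytic germs. For $f$ homogeneous of degree $d$ this makes no difference, since an operator in a functional equation at the origin can be replaced by its part of degree $-d$, which is algebraic.)
For $f$ as in \eqref{f} we write $B_D=B_f$.
The symbol $\equiv$ denotes equality up to a nonzero constant factor.

Let $D$ be special, and write
\[
f^*(y)=\sum F_{i_1\dots i_n}y_{i_1}\cdots y_{i_n}
\]
with a symmetric tensor $F\in V^{\otimes n}$.
We say that a regular map $T$ from $U$ to a tensor space $V^{\otimes a}\otimes(V^*)^{\otimes b}$ has \emph{weight} $m\in\ZZ$ if
\[
T(gx)=(\det g)^m\cdot gT(x),\quad g\in G.
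\]
Weights add under tensor products and are preserved by contractions.
By \eqref{special}, $f^m$ has weight $m$, and by the chain rule so does the tensor $(\p_{i_1}\cdots\p_{i_k}f^m)$ of its $k$th derivatives.
Also by \eqref{special}, $gF=\det g\cdot F$, so the constant map $F$ has weight $-1$.

We recall M.~Sato's construction of a functional equation (see \cite[Prop.~2.22]{Kim03}).
By the Leibniz rule, $f^{-s}f^*(\p)f^{s+1}$ is a polynomial in $s$ with coefficients in $\CC[x,1/f]$.
For each integer $s$ it is a function of weight $-s-1+(s+1)=0$, hence constant on the orbit $U$.
So its coefficients are constant, that is,
\begin{equation}\label{sato}
f^*(\p)f^{s+1}=b_D(s)f^s,\quad b_D(s)\in\CC[s].
\end{equation}
The Leibniz rule shows moreover that $\deg b_D\le n$ and that the coefficient of $s^n$ is
\begin{equation}\label{leading}
f(p)\cdot f^*(\grad\log f(p))\quad\text{for any }p\in U.
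\end{equation}

For irreducible regular prehomogeneous vector spaces, the symmetry of the $b$-function is a consequence of Sato's fundamental theorem \cite[Prop.~4.19]{Kim03}.
The next lemma was obtained in \cite[Lem.~2.4]{GS10} by Fourier transforming operators that annihilate $f^s$.
Narv\'aez Macarro \cite[Thm.~4.1]{Nar15} proved the same symmetry for free divisors of linear Jacobian type, using Spencer resolutions and duality of $D_V[s]$-modules, and a symmetry for $G$-finite functions is given in \cite{Lor21}.
Our proof uses the terms of Lagrange's identity for $f^*(\p)$.
Behind it is the classical principle that transposing an invariant operator reverses the sign of the spectral parameter (see \cite[Ch.~XIV]{FK94} for symmetric cones).

\begin{lem}\label{symmetry}
Every special prehomogeneous determinant $D$ satisfies
\[
b_D(s)=(-1)^nb_D(-s-2).
\]
\end{lem}

\begin{proof}
Fix $m\in\ZZ$ and consider the functions and vector fields
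\begin{align*}
c_k&=\sum F_{i_1\dots i_n}\,(\p_{i_1}\cdots\p_{i_k}f^m)\,(\p_{i_{k+1}}\cdots\p_{i_n}f^{-m}),&&0\le k\le n,\\
X_k&=\sum F_{i_1\dots i_n}\,(\p_{i_1}\cdots\p_{i_{k-1}}f^m)\,(\p_{i_{k+1}}\cdots\p_{i_n}f^{-m})\,e_{i_k},&&1\le k\le n.
\end{align*}
The field $X_k$ has weight $-1+m-m=-1$, so Lemma~\ref{divergence} applies to $Y=fX_k$.
With the Leibniz rule, it yields
\[
0=\dv X_k=c_k+c_{k-1}.
\]
Thus $c_n=(-1)^nc_0$.
By \eqref{sato},
\[
c_n=f^{-m}\cdot f^*(\p)f^m=\frac{b_D(m-1)}{f},\quad
c_0=f^m\cdot f^*(\p)f^{-m}=\frac{b_D(-m-1)}{f}.
\]
So the asserted identity of polynomials holds at every integer $s=m-1$.
\end{proof}

Next we compare $b_D$ with $B_D$.
For reductive prehomogeneous vector spaces the two agree by \cite[Cor.~2.5.10]{Gyo91}.
Another proof, by analytic continuation of zeta integrals, is in \cite[\S6.3]{Igu00}, and Walters \cite[\S6]{Wal15} pointed out that prehomogeneity is not essential.
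We use instead iterated commutators, a device familiar from the bispectral problem \cite{DG86}.

\begin{lem}\label{minimal}
Let $f$ be any homogeneous polynomial of degree $d>0$.
If $\Delta f^{s+1}=b(s)f^s$ with $\Delta\in\CC[\p]$ and $0\ne b(s)\in\CC[s]$, then $B_f\equiv b$.
\end{lem}

\begin{proof}
As $B_f$ divides $b$, it suffices to show that $r_0=B_f/b$ has no pole.
Write $B_f(s)f^s=P_0f^{s+1}$ with $P_0\in D_V[s]$.
Since $\frac1d\sum x_i\p_i$ multiplies $f^{s+1}$ by $s+1$, we may take $P_0\in D_V$.
Set
\[
P_{k+1}=\Delta P_k-P_k\Delta,\quad r_{k+1}(s)=r_k(s)-r_k(s-1).
\]
Then
\begin{equation}\label{difference}
P_kf^{s+1}=r_k(s)\cdot b(s)b(s-1)\cdots b(s-k)\cdot f^{s-k}
\end{equation}
by induction on $k$.
Indeed, \eqref{difference} shows that $\Delta P_kf^{s+1}$ and $P_k\Delta f^{s+1}=b(s)P_kf^s$ are the multiples of $b(s)\cdots b(s-k-1)f^{s-k-1}$ by $r_k(s)$ and by $r_k(s-1)$ respectively.

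Each commutator with $\Delta$ lowers the degree in $x$ of an operator.
So $P_k=0$ for large $k$, and then $r_k=0$ by \eqref{difference}.
But if $r_j$ has a pole, then so does $r_{j+1}$, because a pole of $r_j(s)$ with smallest real part is not a pole of $r_j(s-1)$.
Therefore $r_0$ has no pole.
\end{proof}

The two lemmas combine as follows.

\begin{prp}\label{nonzero}
Let $D$ be a special prehomogeneous determinant with $b_D\ne0$.
Then $B_D\equiv b_D$.
Its roots are negative rational numbers, symmetric about $-1$ with multiplicities, and its only integer root is $-1$.
\end{prp}

\begin{proof}
Lemma~\ref{minimal} gives $B_D\equiv b_D$, and Lemma~\ref{symmetry} gives the symmetry.
The roots are negative and rational by Kashiwara's theorem, so by symmetry they lie in the open interval $(-2,0)$.
Setting $s=-1$ in \eqref{sato} shows that $b_D(-1)=0$.
\end{proof}

To obtain \cite[Thm.~2.5]{GS10}, it remains to see that \eqref{leading} is nonzero for reductive $D$.
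This is classical (see \cite[\S2.3]{Kim03}), and we check it by the standard device of maximizing $|f|$ on a sphere.

\begin{thm}[Granger and Schulze]\label{reductive}
Let $D$ be a reductive prehomogeneous determinant in an $n$-dimensional space.
Then $B_D\equiv b_D$ has degree $n$.
Its roots are negative, rational, and symmetric about $-1$, and its only integer root is $-1$.
\end{thm}

\begin{proof}
The reductive group $G$ is the complexification of a compact subgroup, which is unitary in suitable coordinates.
So $\gg$ has a basis of skew-Hermitian matrices.
After multiplying them by $\sqrt{-1}$ we have $A_i^t=\ol{A_i}$, and hence $f^*(\ol x)=\ol{f(x)}$.

Let $p$ maximize $|f|$ on the unit sphere.
Then $p\in U$, and $p$ is a critical point of $\log|f(x)|^2-n\log|x|^2$, which means that $\grad\log f(p)=n\ol p$.
So \eqref{leading} equals $n^n|f(p)|^2\ne0$.
Thus $\deg b_D=n$, and Proposition~\ref{nonzero} applies.
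\end{proof}

\begin{rmk}
The proof in \cite{GS10} needs the functional equation on $V^*$ and the equality of the two $b$-functions, generators of the annihilator of $f^s$ on $U$, a vanishing of sheaf cohomology, and the Fourier transform.
Lemmas~\ref{divergence} and \ref{symmetry} replace these steps.
Lemma~\ref{minimal} replaces the appeal to \cite{Gyo91}.
\end{rmk}

\section{Examples}

In the first example the symmetry can be read off from a closed formula.

\begin{exa}
Let $\GL_r(\CC)$ act on $r\times r$ matrices by left multiplication, so that $n=r^2$, $f\equiv\det(x)^r$, and $f^*\equiv\det(y)^r$.
Applying Cayley's identity
\[
\det(\p)\det(x)^a=a(a+1)\cdots(a+r-1)\det(x)^{a-1}
\]
$r$ times gives $b_D(s)\equiv\prod_{i,j=1}^r\bigl(s+1+\frac{i-j}{r}\bigr)$.
The symmetry exchanges $i$ and $j$.
\end{exa}

The second shows that the hypothesis $b_D\ne0$ in Proposition~\ref{nonzero} cannot be weakened to $f^*\ne0$.

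\begin{exa}
The group of matrices $\left(\begin{smallmatrix}a&0\\c&a\end{smallmatrix}\right)$, $a\ne0$, is Abelian and hence defines a special determinant $D$ in $\CC^2$.
Here $f\equiv x_1^2$ and $f^*\equiv y_2^2$.
So $b_D=0$, while $B_D(s)=(s+1)(s+\frac12)$ is not symmetric about $-1$.
\end{exa}

The symmetry of $B_D$ also fails for some nonreductive linear free divisors, as shown by del Valle Rodr\'\i guez \cite[\S7]{Val25}.

\section{$b$-functions of regular special determinants}

A \emph{relative invariant} is a rational function $h\ne0$ on $V$ with $h(gx)=\chi_h(g)h(x)$ for a character $\chi_h$ of $G$.
It has no zeros or poles on $U$, and $\varphi_h=\grad\log h\colon U\to V^*$ is an equivariant map with
\begin{equation}\label{euler}
\pair{\varphi_h(x),Ax}=d\chi_h(A),\quad A\in\gg.
\end{equation}
One calls $D$ \emph{regular} if $\varphi_h$ has dense image for some relative invariant $h$ (see \cite[Ch.~2]{Kim03}).

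In \cite[Thm.~4.5]{GS10}, regularity enters through the good holonomic varieties of \cite{SKKO80} and an adaptation of \cite{Gyo91}.
Here we need only that \eqref{leading} is nonzero.
This is immediate if one can take $h=f$, and the following lemma covers arbitrary $h$.

\begin{lem}\label{gradient}
If $D$ is a regular prehomogeneous determinant, then $f^*(\varphi_f(p))\ne0$ for some $p\in U$.
\end{lem}

\begin{proof}
Let $\varphi_h$ have dense image, pick $q\in U$, and set $y=\varphi_h(q)$.
The orbit $Gy=\varphi_h(U)$ is dense, so $f^*(y)\ne0$.
The $A_i^ty$ thus form a basis of $V^*$, and there is a $p\in V$ with $\pair{y,Ap}=d\chi_f(A)$ for all $A\in\gg$.

As $f(q)\ne0$, the point $x_\tau=p+\tau q$ lies in $U$ for all but finitely many $\tau\in\CC$.
We have $\pair{y,Ax_\tau}=d\chi_f(A)+\tau\,d\chi_h(A)$ by \eqref{euler} at $q$.
Whenever $x_\tau\in U$, the vectors $Ax_\tau$ fill $V$, so \eqref{euler} at $x_\tau$ gives
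\begin{equation}\label{line}
y=\varphi_f(x_\tau)+\tau\varphi_h(x_\tau).
\end{equation}
Pairing with $q$, we obtain an identity of rational functions of $\tau$,
\[
\pair{y,q}=\frac{d}{d\tau}\log f(x_\tau)+\tau\frac{d}{d\tau}\log h(x_\tau).
\]
A logarithmic derivative has at most simple poles, so taking residues at $0$ yields $\ord_{\tau=0}f(x_\tau)=0$.
Hence $p\in U$, and $\varphi_f(p)=y$ by \eqref{line}.
\end{proof}

Lemma~\ref{gradient}, formula \eqref{leading}, and Proposition~\ref{nonzero} now give \cite[Thm.~4.5]{GS10}, without any assumption that $f$ be reduced.

\begin{thm}\label{regular}
Let $D$ be a regular special prehomogeneous determinant in an $n$-dimensional space, for instance a regular special linear free divisor.
Then $B_D\equiv b_D$ has degree $n$.
Its roots are negative, rational, and symmetric about $-1$, and its only integer root is $-1$.\qed
\end{thm}

\begin{rmk}
For special linear free divisors with $f^*\ne0$ that are not assumed regular, \cite[Thm.~4.4]{GS10} asserts that $b_D$ is symmetric and of degree at most $n$.
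This is contained in Lemma~\ref{symmetry} and the degree bound following \eqref{sato}.
\end{rmk}

\end{document}
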